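# ADMISSIBILITY OF PITMAN'S ESTIMATOR OF ORDERED NORMAL MEANS IN THE PRESENCE OF NUISANCE PARAMETERS

Claude

*Autonomous unpublished manuscript*

We consider the estimation of some of $k$ normal means subject to order restrictions, the other means being nuisance parameters. For every partial order and every set of target means, we decide whether Pitman's estimator is admissible. Each single mean is estimated admissibly for all $k$, which extends the case $k=2$ of Cohen and Sackrowitz [*Ann. Math. Statist.* **41** (1970) 2021–2034]. A Stein effect can occur with two target means and can be absent with arbitrarily many. The proofs rest on Gaussian integration by parts and on Hardy inequalities, which remain available when there are no nonconstant positive superharmonic functions.

**1. Introduction.** Let $X$ be a Gaussian vector in $\mathbb R^k$ with identity covariance, whose mean $\theta$ is known to lie in a set $K$ such as the cone $\theta_1\le\dots\le\theta_k$. Pitman's estimator is the posterior mean under Lebesgue measure on $K$. When $K$ is convex, its risk never exceeds that of $X$ [9]. As an estimator of the whole vector it is well understood. It is admissible for two ordered means [3], and Tsukuma and Kubokawa [19] showed, for polyhedral cones of the usual order types, that it is admissible if and only if $k\le2$.

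Often only a few means are of interest, such as the response to the highest dose. Cohen and Sackrowitz [7] studied the last mean of a monotone sequence and proved that its Pitman estimator is admissible when $k=2$. To our knowledge, the question for $k\ge3$ has remained open, as has the question for other subvectors. Later work on components and linear combinations has mainly concerned minimaxity; see [11, 12] and the monograph [8].

The difficulty is that the loss ignores some directions, so that Brown's recurrence criterion [4] does not apply. Brown's later method [5] allows nuisance parameters but is heuristic. The theorems of Berger [1] need smoothness of the prior, which the indicator function of $K$ lacks.

Recall Stein's argument [18], which was extended to Gaussian processes by Privault and Réveillac [13]. They perturb an estimator by the gradient of $\log F$ and integrate by parts. The change in risk is then governed by a Laplacian of $\sqrt F$, in which the trace is taken only over the directions charged by the loss. In our problem, with $\nabla_V$ and $\Delta_V$ acting on the target coordinates and $m$ denoting the marginal density, this change is

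$$
(1.1)\qquad 4\,\mathbb E_\theta\Big[\frac{\mathcal L\sqrt F}{\sqrt F}\Big],\qquad \mathcal L=\Delta_V+\nabla_V\log m\cdot\nabla_V .
$$

The operator $\mathcal L$ leaves the nuisance coordinates fixed. This suggests counting the number $d$ of independent directions in which the target can go to infinity within $K$ while the nuisance parameters stay fixed.

In this paper we show that the count gives the right answer when $d\ne2$. If $d\le1$, repeated integration by parts in the nuisance directions proves admissibility. If $d\ge3$, there is a Stein effect. If $d=2$, formula (1.1) offers no superharmonic improvement, yet under order restrictions the estimator is inadmissible unless the target is decoupled from the nuisance parameters. For nonnormal location families, Berger [2] had found a Stein effect with two target coordinates, by a different mechanism.

For $\theta_1\le\dots\le\theta_k$ with $k\ge3$, the outcome is that Pitman's estimator of $(\theta_i)_{i\in A}$ is admissible if and only if

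$$
(1.2)\qquad A\text{ contains none of the pairs }\{1,2\},\ \{1,k\},\ \{k-1,k\}.
$$

Section 2 fixes the notation. Section 3 states the results, first for general constraint sets and then for partial orders. Section 4 gives examples, and Section 5 contains the proofs.

**2. Notation.** Let $X\sim N(\theta,I_k)$, $\theta\in K$, and let $\varphi$ be the standard normal density on $\mathbb R^k$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $c,C$ denote positive constants that may change from line to line.

The nonempty closed set $K$ is assumed to be *thick*: for some $c_0>0$,

$$
\operatorname{vol}(K\cap B(\theta,\eta))\ge c_0\eta^k,\qquad \theta\in K,\ 0<\eta\le1 .
$$

A closed convex cone with interior points is thick, since $\theta+K\subset K$. For such a cone we set $d=\dim\operatorname{span}(K\cap V)$, where $V$ is the target subspace introduced next.

Let $P$ be the orthogonal projection onto a subspace $V\neq\{0\}$, and write $x'=Px$, $x''=x-Px$. We estimate $\theta'$ under the loss $|\cdot-\theta'|^2$. As the loss is convex, it suffices to consider nonrandomized estimators. Pitman's estimator is

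$$
\delta(x)=\frac1{m(x)}\int_K\theta'\varphi(x-\theta)\,d\theta=P(x+\nabla\log m(x)),\qquad m(x)=\int_K\varphi(x-\theta)\,d\theta\le1 .
$$

By Jensen's inequality, $\exp(|\nabla\log m|^2/4)\le2^{k/2}/m$. Together with thickness, this gives

$$
(2.1)\qquad m(x)\ge ce^{-|x-\theta|^2},\qquad|\delta(x)-\theta'|\le C\langle x-\theta\rangle,\qquad x\in\mathbb R^k,\ \theta\in K .
$$

Hence the risk of $\delta$ is bounded and continuous on $K$. For $g:\mathbb R^k\to V$, the risk of $\delta+g$ minus that of $\delta$ is

$$
(2.2)\qquad D_g(\theta)=\mathbb E_\theta\big[|g(X)|^2+2g(X)\cdot(\delta(X)-\theta')\big],
$$

understood as $+\infty$ if $\mathbb E_\theta|g|^2=\infty$. Whenever $D_g(\theta)\le0$, we have $\mathbb E_\theta|g|^2\le C$. For $g=P\nabla\log F$ with $F$ sufficiently regular, integration by parts turns (2.2) into (1.1).

A linear change of variables reduces any known nonsingular covariance and any linear target to this setting, and it preserves thickness. Admissibility does not depend on the positive definite matrix $W$ of the quadratic loss (Shinozaki's lemma; see [15]). Indeed, if $g$ is an improvement for $W$, then $c\widetilde W^{-1}Wg$ is one for $\widetilde W$ as soon as $cW\widetilde W^{-1}W\le W$.

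**3. Main results.**

*Admissibility.* The first theorem allows any number of nuisance parameters and does not require convexity.

THEOREM 3.1. *Let $K$ be thick, and assume that for some $p\ge0$ and $0\le q<2$,*

$$
(3.1)\qquad\operatorname{vol}\{\theta\in K:|\theta'|\le L,\ |\theta''|\le s\}\le Cs^pL^q,\qquad s,L\ge1 .
$$

*Then $\delta$ is admissible.*

COROLLARY 3.2. *Pitman's estimator is admissible in each of the following cases:*

(i) *$K$ is thick and $\dim V=1$;*

(ii) *$K$ is a polyhedral cone with interior points and $d\le1$.*

These results are proved in Section 5 by integration by parts of high order.

*Inadmissibility.* We next turn to the Stein effect.

THEOREM 3.3. *Let $K$ be a closed convex cone with interior points. Some estimator has smaller risk than $\delta$ at every $\theta\in K$ in each of the following cases:*

(i) *$d\ge3$;*

(ii) *$d=2$, and there exist $f\in K\setminus V$, a nonzero $v\in K\cap V$ and $a\in\mathbb R^k$ such that*

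$$
(3.2)\qquad a\cdot\theta\le0\ \text{ for all }\theta\in K,\qquad a\cdot f=a\cdot v=0,\qquad f+a\in V .
$$

Condition (3.2) says that the vector $f+a$ of $V$ has its nearest point $f\in K$ outside $V$, on a face of $K$ that contains $v$. The theorem is proved in Section 5 by means of Hardy inequalities.

*Order restrictions.* Let $\preceq$ be a partial order on $\{1,\dots,k\}$. Let the $X_i\sim N(\theta_i,\sigma_i^2)$ be independent, with known variances and with $\theta_i\le\theta_j$ whenever $i\preceq j$. Let $A$ be a nonempty set of indices.

DEFINITION 3.4. An index $i\in A$ is called *free* if $A$ contains every $j\succeq i$, or if $A$ contains every $j\preceq i$.

THEOREM 3.5. *Under quadratic loss, Pitman's estimator of $(\theta_i)_{i\in A}$ is admissible if and only if one of the following holds:*

(i) *$A$ has at most one free index;*

(ii) *$A$ has two elements, neither of which is comparable with an index outside $A$.*

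REMARKS.

(a) For a polyhedral cone with $d=2$, superharmonic functions give no improvement in (1.1). Fix $x''$. By (5.4) below, $m$ has Gaussian decay in $x'$ away from a plane. Logarithmic cutoffs $J$ therefore make $\int_V|\nabla_VJ|^2m$ arbitrarily small. If $F>0$ is smooth and $\mathcal L\sqrt F\le0$, integration by parts gives $\int_VJ^2|\nabla_V\log F|^2m\le16\int_V|\nabla_VJ|^2m$, and so $\nabla_VF=0$.

(b) The improved estimators of Theorem 3.3 come from a separation argument and are not given in closed form. For general cones with $d=2$, we only claim that (3.2) is sufficient.

**4. Applications.**

*Simple order.* Let $\theta_1\le\dots\le\theta_k$ with $k\ge3$. The free indices are those in an initial or a final run of $\{1,\dots,k\}$ contained in $A$, which gives (1.2). Thus the last mean of a monotone sequence is estimated admissibly for every $k$. So is the vector $(\theta_2,\dots,\theta_{k-1})$, however large its dimension, but the pair $(\theta_1,\theta_k)$ is not.

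*Treatments and a control.* Let $\theta_1\le\theta_j$ for $2\le j\le k$, with $k\ge3$. Every index of $A$ is free, and (ii) of Theorem 3.5 cannot hold. Pitman's estimator is admissible for single means only.

*Two independent problems.* Take $k=3$, unit variances and the single restriction $\theta_3\le\theta_2$. With $\Phi$ the standard normal distribution function, the Pitman estimators of $\theta_1$ and $\theta_2$ are

$$
X_1\qquad\text{and}\qquad X_2+\frac1{\sqrt2}\,\frac{\Phi'}{\Phi}\Big(\frac{X_2-X_3}{\sqrt2}\Big).
$$

They are independent and each is admissible, but the pair is inadmissible.

*Linear functionals.* Corollary 3.2(i) holds for any known nonsingular covariance. It covers all contrasts of ordered means, the linear combinations of nonnegative normal means considered in [11], and the value of a convex regression function at a design point.

**5. Proofs of the main results.**

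*Admissibility.* We follow the cutoff method of Blyth and Brown [4], but place the cutoff on the observation. Moving it to the parameter produces derivatives of the risk, which can be absorbed because the relevant part of the risk has a constant sign on $K$.

PROOF OF THEOREM 3.1. Assume that $D_g\le0$ on $K$, and set

$$
\kappa(x,\theta)=g(x)\cdot(\theta'-\delta(x))\varphi(x-\theta),\qquad\ell(\theta)=\int\kappa(x,\theta)\,dx .
$$

By (2.2), $\ell(\theta)\ge\frac12\mathbb E_\theta|g|^2\ge0$ on $K$. By (2.1) and the Cauchy–Schwarz inequality, for every $j$,

$$
(5.1)\qquad\int\langle x-\theta\rangle^j|\kappa(x,\theta)|\,dx\le C_j\,\ell(\theta)^{1/2}\le C_j',\qquad\theta\in K .
$$

In the same way, differentiation under the integral shows that $\ell$ is smooth, and that each of its derivatives is bounded on the set of points within distance $1$ of $K$.

Fix an integer $N>2p+2q(p+1)/(2-q)$. We use the following consequence of the Remez inequality [6]. If $E\subset B(0,1)$ has volume at least $c_0$, then the coefficients of a polynomial $\Pi$ of degree less than $N$ are bounded by $C\int_E|\Pi|$. Apply this, after scaling, to the Taylor polynomial of $\ell$ at $\theta\in K$. Since $\ell\ge0$ on $K$, we obtain for $|\gamma|<N$ and $0<\eta\le1$,

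$$
(5.2)\qquad|\partial^\gamma\ell(\theta)|\le C\eta^{-|\gamma|}\big(\bar\ell(\theta)+\eta^N\big),\qquad\bar\ell(\theta)=\eta^{-k}\int_{K\cap B(\theta,\eta)}\ell .
$$

Let $M=p+3$, let $s,L\ge1$, and put

$$
Q(x)=\psi(x')h(x''),\qquad\psi(x')=\langle x'/L\rangle^{-M},\qquad h(x'')=\langle x''/s\rangle^{-M}.
$$

A dyadic decomposition and (3.1) give $Y:=\int_KQ\le Cs^pL^q$. Hence $Z:=\int_KQ\ell$ is finite. We also have

$$
|\partial^\beta h(x'')|\le C_\beta s^{-|\beta|}h(\theta'')\langle x-\theta\rangle^M,
$$

and the analogous bound for $\psi$. Taylor's formula therefore yields

$$
Q(x)=\psi(\theta')\sum_{|\beta|<N}\frac{\partial^\beta h(\theta'')}{\beta!}(x''-\theta'')^\beta+O\big((s^{-N}+L^{-1})Q(\theta)\langle x-\theta\rangle^{2M+N}\big),
$$

where $\beta$ refers to orthonormal coordinates on $V^\perp$.

The factor $g(x)\cdot(\theta'-\delta(x))$ does not depend on $\theta''$. Thus, for derivatives in $\theta''$,

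$$
\partial^\gamma\ell(\theta)=\int H_\gamma(x''-\theta'')\kappa(x,\theta)\,dx,
$$

where $H_\gamma$ is the Hermite polynomial. It follows that $\int(x''-\theta'')^\beta\kappa\,dx$ is a fixed linear combination of the $\partial^\gamma\ell(\theta)$ with $|\gamma|\le|\beta|$. Using (5.1), and (5.2) with $\eta=s^{-1/2}$, we get

$$
(5.3)\qquad\Big|\int Q(x)\kappa(x,\theta)\,dx-Q(\theta)\ell(\theta)\Big|\le CQ(\theta)\big(s^{-1/2}\bar\ell(\theta)+s^{-N/2}+L^{-1}\ell(\theta)^{1/2}\big).
$$

Since $\delta$ is the posterior mean, $\int_K\kappa(x,\theta)\,d\theta=0$ for every $x$. Moreover $\int_KQ\bar\ell\le CZ$. Integrate (5.3) over $K$; Fubini's theorem applies by (5.1). We find

$$
Z\le C\big(s^{-1/2}Z+s^{-N/2}Y+L^{-1}(YZ)^{1/2}\big).
$$

Take $L=s^{(p+1)/(2-q)}$ and let $s\to\infty$. Then $Y/L^2\le C/s$ and $s^{-N/2}Y\to0$, so $Z\to0$. As $Q\to1$ pointwise, Fatou's lemma gives $\int_K\ell=0$. Hence $g=0$ almost everywhere. $\square$

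PROOF OF COROLLARY 3.2. In case (i), (3.1) holds with $p=k-1$ and $q=1$. For a polyhedral cone, Hoffman's bound [10] for the linear system defining $K\cap V$ states that

$$
(5.4)\qquad\operatorname{dist}(\theta,K\cap V)\le C|\theta''|,\qquad\theta\in K .
$$

The set in (3.1) therefore has volume at most $Cs^{k-d}(L+s)^d\le Cs^kL^d$. This proves (ii). $\square$

*Hardy inequalities.* From now on $K$ is a closed convex cone with interior points. For a nonzero, finitely supported positive measure $\nu$ on $K$, put

$$
m_\nu=\nu*\varphi,\qquad w=m_\nu/m,\qquad u=\sqrt w,\qquad\mathcal E(\nu)=\int|P\nabla u|^2m\,dx .
$$

This is the quadratic form of $-\mathcal L$, evaluated at $u$. The next lemma is a version of Stein's necessary condition for admissibility [16].

LEMMA 5.1. *Let $\varrho$ be positive and continuous on $K$, and assume that $\int\varrho\,d\nu\le\mathcal E(\nu)$ for all such $\nu$. Then $D_g\le-\varrho$ on $K$ for some $g$.*

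PROOF. We have

$$
\int D_g\,d\nu=\int\big(|g|^2-2g\cdot P\nabla\log w\big)m_\nu\,dx .
$$

The minimum is $-4\mathcal E(\nu)$. It is attained at $g=P\nabla\log w$, which grows at most linearly.

Let $(\theta^j)$ be dense in $K$ and fix $n$. Consider the vectors of $\mathbb R^n$ that are coordinatewise at least $(D_g(\theta^j)+\varrho(\theta^j))_{j\le n}$ for some $g$. They form a convex set. If this set missed the open negative orthant, a separating hyperplane would give a nonzero $\nu\geq0$ with

$$
\int\varrho\,d\nu\ge4\mathcal E(\nu)\ge4\int\varrho\,d\nu,
$$

which is impossible. So there is $g_n$ with $D_{g_n}(\theta^j)\le-\varrho(\theta^j)$ for $j\le n$.

For each $j$, the sequence $(g_n)_{n\ge j}$ is bounded in $L^2(\mathbb P_{\theta^j})$. A diagonal subsequence converges weakly in all these spaces. The limits agree, as one sees by testing against bounded functions with compact support; call the common limit $g$. Weak lower semicontinuity gives $D_g(\theta^j)\le-\varrho(\theta^j)$ for all $j$. Finally, $D_g$ is lower semicontinuous in $\theta$ by Fatou's lemma, so the inequality holds on $K$. $\square$

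Fix a closed ball $B\subset K$. Then $B+K\subset K$, and $m\ge c$ on $K$ by (2.1). The constants below do not depend on $\nu$, and we write $\mathcal E=\mathcal E(\nu)$.

PROOF OF THEOREM 3.3(i). Take linearly independent $v_1,v_2,v_3\in K\cap V$. For $t\in\mathbb R_+^3$, let $B_t=B+\sum_it_iv_i$ and $U(t)=\|u\|_{L^2(B_t)}$. Then $|\nabla U(t)|^2\le C\int_{B_t}|P\nabla u|^2$, and $U$ has Gaussian decay. Hardy's inequality along rays gives

$$
\int_{\mathbb R_+^3}\frac{U(t)^2}{|t|^2}\,dt\le4\int_{\mathbb R_+^3}|\nabla U|^2\,dt\le C\mathcal E .
$$

The left side equals $\int\varrho\,d\nu$ for a positive continuous $\varrho$ that does not depend on $\nu$. Lemma 5.1 applies to $\varrho/C$. $\square$

*The case $d=2$.* The plan is to show that, at distance $2^n$ along $v$, the ratio $w$ cannot decrease much in the direction $f$ over a length $n^{9/8}$. The energy $\mathcal E$ must then pay for a cutoff on about $n^{9/8}$ parallel planes, and $\sum n^{-9/8}<\infty$.

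PROOF OF THEOREM 3.3(ii). Put $e=f+a\in V$. Choose $\tilde v\in K\cap V$ linearly independent of $v$. For a function $F$ and $y\in\mathbb R^k$, define

$$
[F]_n(y)=2^{-n}\int_{2^n}^{2^{n+1}}\!\!\int_BF(y+b+Lv)\,db\,dL,\qquad\mu_n(\tau)=[w]_n(\tau f),\quad\tau\ge0 .
$$

Let

$$
H=\sup\{\mu_n(\tau):n\ge n_0,\ \tau\ge0\},
$$

where $n_0\ge2$ will be chosen last. No constant before that choice depends on $n_0$. Note that $H<\infty$, since $w$ is bounded on $K$. We shall prove that $H\le C\mathcal E$. Set

$$
T_n=n^{2/5},\qquad s_n=n^{9/8},\qquad\alpha_n=n^{5/4}.
$$

*Step 1: monotonicity along $a$.* Write $w=\Lambda_\nu/\Lambda$, where

$$
\Lambda_\nu(x)=\int e^{x\cdot\theta-|\theta|^2/2}\,\nu(d\theta),\qquad\Lambda(x)=\int_Ke^{x\cdot\theta-|\theta|^2/2}\,d\theta .
$$

Since $a\cdot\theta\le0$ on $K$, for real $x$ and $\operatorname{Re}\zeta\ge0$ we have

$$
(5.5)\qquad|\Lambda_\nu(x+\zeta a)|\le\Lambda_\nu(x),\qquad|\Lambda(x+\zeta a)|\le\Lambda(x).
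$$

For $\zeta\ge0$, let

$$
r(x,\zeta)=\frac{\Lambda(x+\zeta a)}{\Lambda(x)}=\frac1{m(x)}\int_Ke^{\zeta a\cdot\theta}\varphi(x-\theta)\,d\theta .
$$

Suppose that $x$ is within distance $|a|+\max_{b\in B}|b|$ of a point $x_0\in K\cap a^\perp$. Restricting the integral to $x_0+(K\cap B(0,1/(1+\zeta)))$ gives

$$
(5.6)\qquad c(1+\zeta)^{-k}\le r(x,\zeta)\le1 .
$$

This applies to $x=\tau f+b+Lv$ and to $x+te$, for $0\le t\le1$. For such $x$, (5.5) and (5.6) imply

$$
(5.7)\qquad w(x+\zeta a)\le C(1+\zeta)^kw(x).
$$

Let $\alpha\ge2$ and $0\le\lambda\le\alpha$. Hölder's inequality gives $r(x,\alpha-\lambda)\le r(x,\alpha)^{1-\lambda/\alpha}$. As $\Lambda_\nu$ is nonincreasing along $a$, we obtain

$$
(5.8)\qquad w(x+(\alpha-\lambda)a)\ge r(x,\alpha)^{\lambda/\alpha}\,w(x+\alpha a)\ge e^{-C\lambda(\log\alpha)/\alpha}\,w(x+\alpha a).
$$

*Step 2: near constancy along $e$.* We claim that, for $n\ge n_0$, $\tau\ge0$, $0\le t\le1$ and $0\le\zeta\le\alpha_n$,

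$$
(5.9)\qquad\big[|w(\cdot+te)-w|\big]_n(\tau f+\zeta a)\le Ce^{-cn^{3/20}}(H+\mathcal E).
$$

First let $\zeta\le T_n$. The segments from $\tau f+\zeta a+b+Lv$ to its translate by $te$ lie within distance $CT_n$ of $K$. On them $m\ge ce^{-CT_n^2}$, by (2.1). For fixed $y$, a given point belongs to $y+B+Lv$ only for $L$ in an interval of bounded length. Since $e\in V$, it follows that

$$
\big[(u(\cdot+te)-u)^2\big]_n(\tau f+\zeta a)\le C2^{-n}e^{CT_n^2}\mathcal E .
$$

On the other hand, $\tau f+\zeta a+te=(\tau+t)f+(\zeta+t)a$. So (5.7) gives

$$
\big[(u(\cdot+te)+u)^2\big]_n(\tau f+\zeta a)\le CT_n^kH .
$$

By the Cauchy–Schwarz inequality and $T_n^2=o(n)$, the left side of (5.9) is at most $C2^{-n/4}(H+\mathcal E)$ when $\zeta\le T_n$.

To go further we use analytic continuation. For $x=\tau f+b+Lv$, consider the entire function

$$
G_x(\zeta)=\frac{\Lambda_\nu(x+te+\zeta a)\Lambda(x+\zeta a)-\Lambda_\nu(x+\zeta a)\Lambda(x+te+\zeta a)}{\Lambda(x)\Lambda(x+te)} .
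$$

By (5.5), $|G_x(\zeta)|\le w(x+te)+w(x)$ for $\operatorname{Re}\zeta\ge0$. For real $\zeta\ge0$,

$$
(5.10)\qquad G_x(\zeta)=\big(w(x+te+\zeta a)-w(x+\zeta a)\big)\,r(x,\zeta)\,r(x+te,\zeta).
$$

Fix $\zeta_0\in(T_n,\alpha_n]$, and let

$$
G(\zeta)=2^{-n}\int_{2^n}^{2^{n+1}}\!\!\int_B\operatorname{sign}(G_x(\zeta_0))\,G_x(\zeta)\,db\,dL .
$$

Then $G$ is entire. By (5.7), $|G|\le C(H+\mathcal E)$ on the right half-plane. By the first part of this step, $|G|\le C2^{-n/4}(H+\mathcal E)$ on $[0,T_n]$.

The map $\zeta\mapsto(\zeta^2-T_n^2)^{1/2}$ sends the right half-plane slit along $[0,T_n]$ onto the right half-plane. It sends the two sides of the slit onto $[-iT_n,iT_n]$. The harmonic measure of the slit at $\zeta_0$ is therefore

$$
\omega=\frac2\pi\arcsin\frac{T_n}{\zeta_0}\ge\frac2\pi\,n^{-17/20}.
$$

The two-constants theorem [14] says that a bounded holomorphic function, bounded by $M_1$ on a part of the boundary of harmonic measure $\omega$ and by $M_2$ on the rest, is at most $M_1^\omega M_2^{1-\omega}$ at the reference point. Hence

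$$
G(\zeta_0)\le C2^{-n\omega/4}(H+\mathcal E).
$$

By (5.6) and (5.10), the left side of (5.9) at $\zeta_0$ is at most $C\alpha_n^{2k}G(\zeta_0)$. This proves (5.9).

*Step 3: comparison along $f$.* Let $0\le\sigma\le\alpha_n$. Each point $\tau f+\sigma e=(\tau+\sigma)f+\sigma a$ is covered by (5.9). Summing (5.9) over at most $\alpha_n+1$ steps gives

$$
\big|[w]_n(\tau f+\sigma e)-\mu_n(\tau)\big|\le\tfrac12\varepsilon_n(H+\mathcal E),\qquad\varepsilon_n=Ce^{-cn^{3/20}} .
$$

For $0\le\lambda\le\alpha_n$, apply this at the two points

$$
\tau f+\alpha_ne=(\tau+\alpha_n)f+\alpha_na
$$

and

$$
(\tau+\lambda)f+(\alpha_n-\lambda)e=(\tau+\alpha_n)f+(\alpha_n-\lambda)a .
$$

These points are compared by (5.8), and so

$$
(5.11)\qquad\mu_n(\tau+\lambda)\ge e^{-C\lambda(\log n)/\alpha_n}\mu_n(\tau)-\varepsilon_n(H+\mathcal E).
$$

*Step 4: change of scale.* Fix $\tau$ and put

$$
U(L,\tilde L)=\|u\|_{L^2(B+\tau f+Lv+\tilde L\tilde v)},\qquad E_n(\tau)=\int_{2^n}^{2^{n+2}}\!\!\int_0^{2^n}|\nabla U|^2\,d\tilde L\,dL .
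$$

Let $\bar U$ be the mean of $U$ over this rectangle. The trace and Poincaré inequalities, which are scale invariant in dimension two, give

$$
2^{-n}\int_{2^n}^{2^{n+2}}(U(L,0)-\bar U)^2\,dL\le CE_n(\tau).
$$

Both $\mu_n(\tau)^{1/2}$ and $\mu_{n+1}(\tau)^{1/2}$ are thus within $CE_n(\tau)^{1/2}$ of $\bar U$. Hence

$$
(5.12)\qquad\big|\mu_{n+1}(\tau)^{1/2}-\mu_n(\tau)^{1/2}\big|\le CE_n(\tau)^{1/2}.
$$

The vectors $f,v,\tilde v$ are linearly independent and lie in $K$, and $v,\tilde v\in V$. Therefore the numbers $\mathcal E_n=\int_0^\infty E_n(\tau)\,d\tau$ satisfy $\sum_n\mathcal E_n\le C\mathcal E$.

*Step 5: summation.* Fix $n\ge n_0$ and $\tau\ge0$. For $j\ge n$, let

$$
S_j=\Big(\int_0^1\mu_j(\tau+s_j\xi)\,d\xi\Big)^{1/2}.
$$

Apply (5.11) with $\lambda=(s_{j+1}-s_j)\xi\le Cj^{1/8}$, and then (5.12) with Minkowski's inequality. This gives

$$
S_{j+1}\ge e^{-Cj^{-9/8}\log j}\,S_j-\big(\varepsilon_j(H+\mathcal E)\big)^{1/2}-C(\mathcal E_j/s_j)^{1/2}.
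$$

Similarly, (5.11) with $\lambda=s_n\xi$ gives

$$
S_n\ge c\,\mu_n(\tau)^{1/2}-\big(\varepsilon_n(H+\mathcal E)\big)^{1/2}.
$$

The product of the exponential factors is bounded below. Also $S_j\to0$, because $w\le Cm_\nu$ on $K$ and $m_\nu$ vanishes at infinity. Iterating and using the Cauchy–Schwarz inequality, we find

$$
\mu_n(\tau)^{1/2}\le C(H+\mathcal E)^{1/2}\sum_{j\ge n_0}\varepsilon_j^{1/2}+C\,\mathcal E^{1/2}\Big(\sum_{j\ge1}s_j^{-1}\Big)^{1/2}.
$$

Choose $n_0$ so that $C\sum_{j\ge n_0}\varepsilon_j^{1/2}\le1/2$. Taking the supremum over $n$ and $\tau$ gives $H\le C\mathcal E$. In particular,

$$
\int\varrho\,d\nu=\mu_{n_0}(0)\le C\mathcal E(\nu),\qquad\varrho(\theta)=\big[\varphi(\cdot-\theta)/m\big]_{n_0}(0).
$$

The function $\varrho$ is positive and continuous, and Lemma 5.1 completes the proof. $\square$

*Order restrictions.*

PROOF OF THEOREM 3.5. We use the scalar product $x\cdot y=\sum_ix_iy_i/\sigma_i^2$, for which $X$ has identity covariance. The order cone $K$ is polyhedral and has interior points, and $V=\mathbb R^A$. Write $\mathbf 1_S$ for the indicator vector of a set $S$, and $\mathbf 1_i$ for $\mathbf 1_{\{i\}}$.

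An index of $A$ that is not free lies between two indices outside $A$, so its coordinate vanishes on $K\cap V$. The indices $i$ with $\{j:j\succeq i\}\subset A$ form an upper set. The corresponding vectors $\mathbf 1_{\{j:j\succeq i\}}$ lie in $K\cap V$ and span the coordinates of that upper set, by triangularity. The same holds for lower sets, with a minus sign. Hence $d$ is the number of free indices. Corollary 3.2(ii) and Theorem 3.3(i) settle the cases $d\le1$ and $d\ge3$.

Let $d=2$, and suppose first that no element of $A$ is comparable with an index outside $A$. Then every element of $A$ is free, so $|A|=2$. The cone $K$ is a product, and $\delta$ is Pitman's estimator for a plane or a half-plane, based on $(X_i)_{i\in A}$. This estimator is admissible in the two-dimensional problem [17, 19]. For fixed nuisance parameters, any competitor is a randomized estimator in that problem. By strict convexity, a competitor that is at least as good equals $\delta$ almost everywhere.

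Suppose now that $d=2$ and that some element of $A$ is comparable with an index outside $A$. Call an index extremal if it is maximal or minimal. We claim that $A$ contains an extremal index $l$ and an index $i\ne l$ comparable with some $j\notin A$.

Since $A$ has a free index, it contains an extremal index. If it contains two, the claim is clear. If it contains only one, say $l$, then $l$ is free, and we let $i$ be the other free index. As $i$ is not extremal, it lies strictly between a minimal and a maximal index. At most one of these is in $A$, which proves the claim.

Replacing $\theta$ by $-\theta$ and reversing the order if necessary, we may assume that $j\preceq i$. Put $S=\{n:n\preceq i\}\setminus\{l\}$. Let $v=\mathbf 1_l$ if $l$ is maximal and $v=-\mathbf 1_l$ otherwise, and set

$$
f=v-\mathbf 1_S,\qquad a=\mathbf 1_S-\Big(\sigma_i^2\sum_{n\in S}\sigma_n^{-2}\Big)\mathbf 1_i .
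$$

Then $v\in K\cap V$. We also have $f\in K$, because $S$ is a lower set when $l$ is maximal and $S\cup\{l\}$ is a lower set when $l$ is minimal. Since $j\in S$, we have $f\notin V$. Moreover,

$$
a\cdot\theta=\sum_{n\in S}\frac{\theta_n-\theta_i}{\sigma_n^2}\le0,\qquad\theta\in K,
$$

with equality at $f$ and at $v$, which are constant on $S$. Finally, $f+a$ is supported on $\{l,i\}\subset A$. Thus (3.2) holds, and $\delta$ is inadmissible by Theorem 3.3(ii). $\square$
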